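# Whittaker categories and the representation type of finite $W$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra, $e\in\mathfrak g$ a nilpotent element, and $\mathcal H$ the Whittaker category equivalent to the category of finite-dimensional modules over the finite $W$-algebra $W(e)$. For every pair $(\mathfrak g,e)$ we decide whether $\mathcal H$ is semisimple, of finite type, tame or wild. Whenever it is not wild, we describe its blocks by quivers with relations. We also find the type of each individual block with regular central character, and of every block when $\mathfrak g=\mathfrak{sl}_N$. For $\mathfrak{sl}_N$ and $e\ne0$, the non-wild blocks are exactly those equivalent to a cuspidal block of some $\mathfrak{sl}_{n+1}$.

**Keywords:** Whittaker module, finite $W$-algebra, representation type, cuspidal module, quiver

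**MSC 2020:** 17B10, 17B35, 16G60

## 1. Introduction

Premet [Pr1] attached a finite $W$-algebra $W(e)$ to each nilpotent element $e$ of a complex simple Lie algebra $\mathfrak g$. Skryabin's equivalence identifies the finite-dimensional $W(e)$-modules with a category $\mathcal H$ of Whittaker modules over $\mathfrak g$. Its simple objects were studied by Brundan and Kleshchev [BK], Losev [Lo], and Losev and Ostrik [LO]. Much less is known about its indecomposable objects.

The explicit descriptions of blocks closest to ours concern minimal $e$. Extending a result of Premet [Pr2], Petukhov [Pe] proved that $\mathcal H$ is then semisimple if $\mathfrak g$ is not simply laced, and that its regular blocks in types $D$ and $E$ are given by zigzag algebras. Liu and Li [LL] treated $\mathfrak{sl}_{n+1}$. They proved that each block is equivalent to a block of cuspidal modules, and so is given by $\mathbb C[[x]]$ or by the tame quiver of Grantcharov and Serganova [GS]. Their method was continued, still for minimal $e$, in [LM, Li]. For general $e$, homological dimensions were computed in [CW].

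Here $\mathfrak g$ and $e$ are arbitrary. We find the exact range in which a classification like that of [LL] is possible.

- Theorem 14 lists all pairs $(\mathfrak g,e)$ for which $\mathcal H$ is semisimple, of finite type or tame. All other pairs are wild.
- Theorem 10 gives the type of every block with regular central character, integral or not, and presents the non-wild ones.
- Theorem 12 does the same for all blocks of all finite $W$-algebras of type $A$.

We do not classify the individual singular blocks of a wild category $\mathcal H$ outside type $A$. Propositions 4 and 11 settle only some of them.

Several ideas come from earlier work. Building projectives by wall-crossing follows [Pe]. The graphs of subregular cells appear in [KMMZ]. Testing wildness on idempotent subalgebras follows Drozd and Mazorchuk [DM], and the deformation of highest weight modules goes back to Jantzen.

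Section 2 fixes notation and states the results we quote. Section 3 studies extensions and deformations of simple objects. Section 4 describes blocks, and Section 5 classifies the pairs $(\mathfrak g,e)$.

All algebras are over $\mathbb C$. We write $U=U(\mathfrak g)$, and $\mathbb O$ is the orbit of $e$. In a partition, $1^*$ stands for any number of ones.

## 2. Preliminaries

### 2.1. The Whittaker category

Let $Q$ be the generalized Gelfand–Graev module, so that $W(e)=\operatorname{End}_U(Q)^{\rm op}$. The modules $Q\otimes_{W(e)}V$ with $\dim V<\infty$ form a Serre subcategory $\mathcal H$ of $U$-modules, stable under tensoring with finite-dimensional $\mathfrak g$-modules. For $\mathfrak{sl}_{n+1}$ and minimal $e$ it is the category $\mathcal H_{\mathbf 1}$ of [LL].

A *block* is an indecomposable direct summand of $\mathcal H$. It is the category of finite-dimensional continuous modules over a complete basic algebra $A$, with radical $\mathfrak r$. A simple object $L$ has an idempotent $1_L$ and a projective cover $P_L$, possibly of infinite length. Put $A_{LM}=1_LA1_M$ and $E_L=A_{LL}$.

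A block is *wild* if a finite-dimensional quotient of $A$ is wild. It is of *finite type* if it has finitely many indecomposables, and *tame* otherwise. The type of $\mathcal H$ is the worst type of its blocks. We use three standard facts; see [Ri] for the local algebras.

- **(W1)** $A$ is wild if an idempotent subalgebra is wild, or if its separated quiver is not a union of Dynkin and Euclidean diagrams.
- **(W2)** $\mathbb C[x,y]/(x^2,y^3)$ is wild. Passing to a skew group algebra of a finite group preserves wildness and non-wildness.
- **(W3)** A non-wild complete local algebra has $\dim\mathfrak r^j/\mathfrak r^{j+1}\le2$ for all $j$.

### 2.2. Some quivers with relations

An edge of a graph stands for two opposite arrows. By a *cycle* we mean a path of length two along an edge and back. All path algebras are completed.

- The zigzag algebra $Z(\Gamma)$ of a tree $\Gamma$: paths of length two between distinct vertices vanish, and all cycles at a vertex are equal. It has finite type if $\Gamma$ is Dynkin [HK].
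- $\Lambda_r$, $r\ge2$: take a line with $r$ vertices and a loop at each end. Every path of length two using two different edges, or an edge and a loop, vanishes.
- $\Lambda'_n$, $n\ge3$: take a line $1,\dots,n-1$, with a loop at $1$ and two further vertices $\pm$ joined to $n-1$. The relations are as for $\Lambda_r$, except that the paths between $+$ and $-$ are kept, and the two cycles at $n-1$ through $\pm$ are equal.
- $\Xi$ is the path algebra of the oriented cycle with two vertices.

The blocks of cuspidal $\mathfrak{sl}_{n+1}$-modules are given by $\mathbb C[[x]]$ and $\Lambda_n$ [GS]. The algebras $\Lambda_r$ and $\Xi$ are special biserial, hence tame. So is $\Lambda_n'$ tame, being Morita equivalent to $\Lambda_{2n-1}\rtimes\mathbb Z/2$.

### 2.3. Primitive ideals

Let $\Delta(\nu)$ and $V(\nu)$ be the Verma and simple modules of highest weight $\nu-\rho$. Let $\mathcal H^\nu$ be the part of $\mathcal H$ with their generalized central character.

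Fix a regular dominant weight $\lambda$. Let $W_\lambda$ be its integral Weyl group, $S$ the set of simple reflections, and $k=\operatorname{rk}\mathfrak g-|S|$. For $I\subset S$, let $w_I$ be the longest element of $W_I$, and put $w_0=w_S$.

The primitive ideals with this central character are the $J_w=\operatorname{Ann}V(w\lambda)$, $w\in W_\lambda$. We order cells so that $\{1\}$ is the smallest; then $J_w\subset J_y$ if and only if $y\le_Lw$. If $\operatorname{Ann}L=J_w$, let $D(L)$ be the right descent set of $w$. Any left cell and right cell in one two-sided cell $c$ meet. If $c\ge w_I$, then some element of $c$ has $I$ among its descents [Lu1].

We consider Harish-Chandra bimodules for the adjoint group. The Bernstein–Gelfand equivalence [BG, Ja] matches the central reduction $U_\lambda$ with $\Delta(\lambda)$. It matches $V(w\lambda)$ with a simple bimodule $X_w$, whose left and right annihilators are $J_w$ and $J_{w^{-1}}$. The following results are from [Lo, Gi, Pr2].

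- **(P1)** The annihilators of simple objects of $\mathcal H$ are exactly the primitive ideals with associated variety $\overline{\mathbb O}$. Simple objects with the same annihilator are conjugate under the reductive centralizer of $e$, which acts on $W(e)$ and fixes its center.
- **(P2)** On Harish-Chandra bimodules with variety in $\overline{\mathbb O}$, the functor $\mathsf K(X)=X\otimes_UQ$ is exact with values in $\mathcal H$. It kills exactly the bimodules of smaller variety, and it sends simple bimodules to semisimple modules.

An object killed by an ideal $J$ is a quotient of copies of $\mathsf K(U/J)$. So it is semisimple if $J$ is primitive with variety $\overline{\mathbb O}$.

### 2.4. Translation functors

Let $R$ be the ring of formal power series on $\mathfrak h^*$, with maximal ideal $\mathfrak m$. Let $\alpha_s\in R$ be the coroot of $s\in S$, and put $R^I=R^{W_I}$.

If $\mu$ is dominant, $\mu-\lambda$ is integral and $\mu$ has stabilizer $W_I$, then $R^I$ is the completed center acting on $\mathcal H^\mu$. Such a $\mu$ exists if $|I|\le1$ or if $\lambda$ is integral. Every central character arises in this way. Let $A^I$ denote the basic algebra of $\mathcal H^\mu$.

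For two such weights with $I\subset I'$, let $T$ and $T^*$ be translation onto and out of the wall. They are exact and biadjoint, and they commute with $R^{I'}$. We use the following facts [BG, Ja, So, BeG].

- **(T1)** From $\lambda$, translation takes the simple objects with $D(L)\supset I$ bijectively to those of $\mathcal H^\mu$, and kills the others. We keep the labels $L$.
- **(T2)** $TT^*\cong R^I\otimes_{R^{I'}}-$. Hence $P_L=T^*P_{TL}$ and $A^I_{LM}=A^{I'}_{LM}\otimes_{R^{I'}}R^I$ when $D(L),D(M)\supset I'$.
- **(T3)** Up to a unit, the composite $\mathrm{id}\to T^*T\to\mathrm{id}$ is the product of the positive coroots of $W_{I'}$ that do not belong to $W_I$.
- **(T4)** The indecomposable projective functors $\theta_x$, $x\in W_\lambda$, multiply like the Kazhdan–Lusztig basis, and $\theta_x$ is adjoint to $\theta_{x^{-1}}$. If $x$ and $\operatorname{Ann}L$ belong to the same two-sided cell, then $\theta_xL\ne0$ exactly when $\operatorname{Ann}L=J_{x^{-1}}$.

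For $s\in S$ we have $\theta_s=T^*T$, taken for $\emptyset\subset\{s\}$.

## 3. Extensions and deformations of simple objects

### 3.1. The graph of a regular block

If $s\in D(L)$, then (T1), (T2) and adjunction show that $\theta_sL$ has simple top and socle $L$, and that $\theta_s$ kills its other composition factors. In particular, projective functors preserve regular blocks.

**Lemma 1.** *Let $M$ be a non-split extension of $L$ by $L'$, and let $J,J'$ be their annihilators. Then $(J\cap J')/\operatorname{Ann}M$ has a composition factor with variety $\overline{\mathbb O}$, left annihilator $J'$ and right annihilator $J$. Consequently a regular block determines one two-sided cell $c$, and every left cell in $c$ occurs in the block.*

*Proof.* If $\mathsf K$ killed this bimodule, then $\mathsf K(U/\operatorname{Ann}M)$ would embed in $\mathsf K(U/J)\oplus\mathsf K(U/J')$, and $M$ would be semisimple. The bimodule is killed by $J'$ on the left and by $J$ on the right, which gives the first claim. Thus $J'=J_y$ and $J=J_{y^{-1}}$ for some $y$, and $y\sim_{LR}y^{-1}$. Finally, let $x\in c$ satisfy $J_{x^{-1}}=J$. By (T4), the top of $\theta_xL$ has annihilator $J_x$. ∎

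Let $\Gamma$ be the graph on the simple objects of the block, with $\dim\operatorname{Ext}^1(L,L')$ edges between $L$ and $L'$ whenever $D(L)\neq D(L')$. Part (a) below shows that this is symmetric. Sums over neighbours count edges with multiplicity.

**Lemma 2.**

(a) *If $s\in D(L)$, the middle of $\theta_sL$ is the direct sum of the neighbours $L'$ with $s\notin D(L')$. If $t\notin D(L)$, then $\theta_tP_L$ is the sum of the $P_{L'}$ over the neighbours with $t\in D(L')$.*

(b) *If $L,L'$ are neighbours, $s\in D(L)\setminus D(L')$ and $t\in D(L')\setminus D(L)$, then $st\ne ts$.*

(c) *Let $st$ have order $m\ge3$. Take the vertices having exactly one of the descents $s,t$, and the edges joining the two kinds. Each component of this graph is $A_2$ if $m=3$, is $A_3$ if $m=4$, and has at least two edges if $m=6$.*

*Proof.* (a) Let $X$ be the socle of $U/\operatorname{Ann}L$. The middle of $\theta_sX$ is semisimple, by Vogan's form of the Kazhdan–Lusztig conjecture [Vo]. Since $L$ is a summand of $\mathsf K(X)$, the middle of $\theta_sL$ is semisimple by (P2).

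If $s\notin D(L')$, all Ext groups between $\theta_sL$ and $L'$ vanish by adjunction. So both $\dim\operatorname{Ext}^1(L,L')$ and $\dim\operatorname{Ext}^1(L',L)$ equal $[\theta_sL:L']$. The second assertion follows by adjunction.

(b) We have $\theta_t\theta_sL\ne0=\theta_s\theta_tL$.

(c) No vertex is isolated, since $\theta_s$ is a summand of $\theta_s\theta_t\theta_s$. The functor $\theta_{w_{\{s,t\}}}$ kills all these vertices. For the adjacency matrix $N$, this gives $N^2=1$ if $m=3$, and $N^3=2N$ if $m=4$. If $m=6$, the vertices of a component with one edge would be killed by $\theta_{sts}$. They would then be killed by the summand $\theta_{ts}$ of $\theta_t\theta_{sts}$, contrary to (a). ∎

By (T3) and part (a), for $t\notin D(L)$ we have
$$\alpha_t1_L\in\sum_{L'}A_{LL'}A_{L'L}\subset\mathfrak r^2,\tag{1}$$
where $L'$ runs over the neighbours of $L$ with descent $t$.

### 3.2. Deformations

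Let $K\subset S$ and $u\in W_K$, and suppose that $uw_0\in c$. Put
$$J=J_{uw_0},\qquad \mathfrak z=w_0(\mathfrak h^*)^{W_K},\qquad\delta=\dim\mathfrak z=k+|S\setminus K|.$$
The module $M_j=\mathsf K(U/J^j)$ has Loewy length at most $j$, and all its composition factors have annihilator $J$.

**Lemma 3.** *If $f\in R$ kills $M_j$, then $f|_{\mathfrak z}$ vanishes to order at least $j$. The same holds if $f1_L\in\mathfrak r^j$ and $\operatorname{Ann}L=J$. In particular, the quiver of $A$ has at least $\delta$ loops at such an $L$.*

*Proof.* Take a generic $\nu\in\mathfrak z$. Over $\mathbb C(\tau)$, the weight $uw_0(\lambda+\tau\nu)$ has integral Weyl group $W_K$. The Kazhdan–Lusztig formulas for $V(uw_0(\lambda+\tau\nu))$ and for $V(uw_0\lambda)$ involve the same polynomials $P_{y,u}$. So these modules have the same character up to a shift. The $\mathbb C[\tau]_{(\tau)}$-lattice $N$ generated by a highest vector therefore satisfies $N/\tau N=V(uw_0\lambda)$.

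Let $\mathfrak a\supset J^j$ be the annihilator of $N/\tau^jN$. On this module $f$ acts by $f(\tau\nu)$. If this action is nonzero, the left annihilator of the bimodule $f(U/\mathfrak a)$ lies in $J$, so its variety is $\overline{\mathbb O}$. Then $f$ does not kill the quotient $\mathsf K(U/\mathfrak a)$ of $M_j$. This proves the first claim.

If $f1_L\in\mathfrak r^j$, the same holds for all conjugates of $L$, so $f$ kills $M_j$. The case $j=2$ gives the loops. ∎

**Proposition 4.** *Let $L'=TL$ be a simple object of a regular or singular block, where $L$ has cell $c$. Then $\dim E_{L'}/\operatorname{rad}^jE_{L'}\ge\epsilon j^\delta$ for some $\epsilon>0$ and all $j\geq1$. So $P_{L'}$ has infinite length if $\delta\ge1$, and the block is wild if $\delta\ge2$.*

*Proof.* Choose $x\in c$ with $J_{x^{-1}}=J$ and $J_x=\operatorname{Ann}L$, and put $F=T\theta_x$. By (T4), the top of $\theta_xM_j$ consists of conjugates of $L$, and $F$ kills no composition factor of $M_j$. By (T2), $FM_j$ is a quotient of a sum of projective covers of conjugates of $L'$. Its Loewy length is at most $Cj$ for a constant $C$.

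Let $f\in R^S$ satisfy $f1_{L'}\in\operatorname{rad}^{Cj}E_{L'}$. Then $f$ kills $FM_j$, and hence $M_j$. Since $R$ is finite over $R^S$, Lemma 3 gives the bound. Wildness follows from (W3) and (W1). ∎

### 3.3. Cells of non-wild blocks

For $s\in D(L)$, (T2) gives $E_L=E_L^s\oplus E_L^s\alpha_s$, where $E_L^s=A^{\{s\}}_{LL}$. The $L$-component of $\theta_sL$ is the quotient
$$E_L/(\operatorname{rad}E^s_L)=\mathbb C[\alpha_s]/(\alpha_s^2).\tag{2}$$

**Lemma 5.** *In a non-wild regular block, $|D(L)|\le2$ for all $L$. If $D(L)=\{s,t\}$, then every other node of the Coxeter diagram is adjacent to both of $s,t$ or to neither.*

*Proof.* The maps (2), for $s\in D(L)$, evaluate the coroots in $D(L)$ by a Cartan matrix, up to a factor. This matrix is invertible, so $E_L$ needs at least $|D(L)|$ generators. Now (W3) gives the first claim.

Suppose that a node $v$ is adjacent to $t$ but not to $s$. By Lemma 2(c), $L$ has a neighbour $L'$ with descent $v$. By Lemma 2(b), $s\in D(L')$. Let $B$ be the idempotent subalgebra on $L,L'$. By (T2),
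$$B/(\alpha_s^2)=C\otimes\mathbb C[\alpha_s]/(\alpha_s^2)$$
for a two-vertex algebra $C$ with arrows in both directions. Since $E_L$ and $E_{L'}$ each need two generators, $C_{LL}$ and $C_{L'L'}$ are larger than $\mathbb C$.

If $C$ has any further arrow, the tensor product is wild by (W1). Otherwise both cycles in $C$ are nonzero. Then $C$ maps onto $\mathbb C[y]/(y^3)\rtimes\mathbb Z/2$, and (W2) applies. ∎

From now on, the types of components of $W_\lambda$ are Coxeter types. A cell *of a component* is understood to be trivial in all other components. The *subregular cell* of a component is the cell of its simple reflections. Its elements are the nontrivial elements with a unique reduced expression, and its left cells are indexed by their single descent.

A *fork cell* is the cell of $st$, where $s,t$ are two leaves attached to the same node. This occurs in types $D_n$ ($n\ge3$, with $D_3=A_3$) and $B_3$. The corresponding special orbits are $(3,1^{2n-3})$ in $\mathfrak{so}_{2n}$ and $(3,2^2)$ in $\mathfrak{so}_7$. We use the following facts about fork cells, which follow from the description of cells by special orbits [BV].

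- The $a$-value is $2$. Each left cell meets its inverse only in its Duflo involution.
- The left cells have descent sets $\{1\},\dots,\{n-2\},\{n-1,n\}$ in $D_n$. In $B_3$, with $s_2s_3$ of order $4$, they have descent sets $\{1,3\},\{2\},\{3\}$.
- The only lower cells are the trivial and subregular ones. Every higher cell of the component lies above the longest element of a parabolic subgroup of type $A_2$.

**Lemma 6.** *The cell of a non-wild regular block is one of the following:*

(i) *$\{w_D\}$, where $D\subset S$ is a union of components, possibly empty;*

(ii) *the subregular cell of a component of rank at least $2$;*

(iii) *a fork cell.*

*Proof.* By Lemma 1, Lemma 5 applies to the descent set of every element of $c$. If none has two elements, then $c$ lies above no $w_{\{s,t\}}$, so it is trivial or subregular.

Suppose that $\{s,t\}$ is a descent set. Then $c$ is trivial in the components not meeting $\{s,t\}$. As the diagram is a forest, $\{s,t\}$ is a union of components or a pair of leaves attached to one node. The first case gives (i). In the second, a cell higher than the fork cell would have a descent set containing two adjacent nodes, contrary to Lemma 5. ∎

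**Lemma 7.** *Let $c$ be as in (i)–(iii). If $D(L)=D(L')$, then every extension $M$ of $L$ by $L'$ with $\mathfrak mM=0$ splits.*

*Proof.* Descent sets determine left cells here, so $L$ and $L'$ have the same annihilator $J_w$. The bimodule $X=U/\operatorname{Ann}M$ is a quotient of $U_\lambda$. Each composition factor $X_y$ satisfies $y\le_Lw$ and $y^{-1}\le_Lw$. By Lemma 1, it suffices to show that at most one factor has $y\in c$.

In case (i), or if $|D(L)|=2$, the only possible such $y$ is $w_{D(L)}$. It occurs once in $\Delta(\lambda)$.

Now let $D(L)=\{s\}$. Recall that extensions between simple modules in category $\mathcal O$ are counted by the Kazhdan–Lusztig function $\mu$, and change the parity of the length. The first two radical layers of $X$ are therefore $X_1$ and at most $X_s$. Each of these occurs only once in $U_\lambda$.

In case (ii), every possible $y\ne1$ has odd length, because its reduced word is a closed walk in a tree. So there is no third layer.

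In case (iii), the possible $y$ are $1$, $s$, a Duflo involution $d\in c$ and, in $B_3$, an element $sts$. The factor $V(sts\lambda)$ occurs once in $\Delta(\lambda)$, inside $\Delta(t\lambda)$. This submodule maps to zero in $X$, so $sts$ does not occur. The polynomial $P_{s,d}=P_{1,d}$ is monic of degree $(\ell(d)-2)/2$, so $\mu(s,d)=1$. The third layer is thus at most one copy of $X_d$, and there is no fourth layer. ∎

Extensions between non-isomorphic simple objects are killed by $\mathfrak m$. So in cases (i)–(iii) the graph $\Gamma$ is connected, and

$$A\text{ is topologically generated by }R,\text{ the }1_L,\text{ and the arrows of }\Gamma.\tag{3}$$

**Lemma 8.** *In cases (ii) and (iii), outside type $G_2$, the graph $\Gamma$ is the following tree.*

- *Subregular cell of type $A,D,E$: the Dynkin diagram. Of type $F_4$: the diagram $E_6$.*
- *Subregular cell of type $B_n$: a line with descents $1,\dots,n-1,n,n-1,\dots,1$, or the diagram $D_{n+1}$ with descents $1,\dots,n-1,n,n$.*
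- *Fork cell: a line with the descent sets in the order listed above.*

*Proof.* This follows from Lemma 2(b),(c), except that in the fork cell of $B_3$ we must exclude edges between vertices of types $\{1,3\}$ and $\{3\}$.

Let $L$ have type $\{1,3\}$, and let $Y$ be its unique neighbour of type $\{2\}$. Suppose that $L$ has neighbours $L''$ of type $\{3\}$. In the Grothendieck group,
$$\theta_1\theta_3L=4L+2Y+2\textstyle\sum L'',\qquad\theta_3\theta_1L=4L+2Y+\sum\theta_3L''.$$
These must be equal. But $\theta_3L''$ contains a vertex of type $\{2\}$, a contradiction. ∎

## 4. Characterizations of blocks

### 4.1. Regular blocks

Call a cell *small* if it is trivial, a fork cell, or the subregular cell of a component not of type $B_2$ or $G_2$.

**Proposition 9.** *Let $k=0$, and let $c$ be a small cell as in (ii) or (iii). If $\Gamma$ is a line with $r$ vertices, then $A\cong\Lambda_r$. If $c$ has type $B_n$ and $\Gamma=D_{n+1}$, then $A\cong\Lambda_n'$. Otherwise $A\cong Z(\Gamma)$.*

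*Proof.* In the second case, let $L_\pm$ be the two leaves with descent $n$. Since $k=0$, the coroots $\alpha_s$ generate $R$.

*Step 1. If $L\ne M$ are not neighbours and are not the pair $L_\pm$, then $A_{LM}=0$.* By (3) we may assume that they have a common neighbour $Y$. Then $A_{LM}=A_{LY}A_{YM}$.

Suppose that $D(L)\ne D(M)$. After possibly exchanging $L$ and $M$, some $t\in D(M)$ is a descent neither of $L$ nor of its neighbours. Thus $\theta_tP_L=0$. Since $P_M$ is a summand of $\theta_tP_M$, adjunction gives $A_{LM}=A_{ML}=0$.

Suppose that $D(L)=D(M)=\{s\}$. There is a node $t$ adjacent to $s$ which is a descent neither of $Y$ nor of its neighbours. By (1), $\alpha_t$ kills $1_Y$, and hence $A_{LM}$. But $1,\alpha_t$ is a basis of $R$ over $R^{\{s\}}$, so (T2) forces $A_{LM}=0$.

It follows that, for $L\ne L_\pm$ and $s\in D(L)$, the only composition factor of $P_L$ with descent $s$ is $L$. By (T2), $P_L$ is then filtered by copies of $\theta_sL$.

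*Step 2. There are no loops at vertices of degree at least two.* For $s\in D(L)$, define $\partial_s$ on $E_L$ by $\partial_s(x_0+x_1\alpha_s)=2x_1$, where $x_i\in E^s_L$. Then
$$\partial_s(xy)=\partial_s(x)y+x\partial_s(y)-\alpha_s\partial_s(x)\partial_s(y).\tag{4}$$
Every cycle $u$ at $L$ acts nontrivially on $\theta_sL$, because this module has simple top and socle. By (2), $\partial_su$ is a unit.

If $L$ has degree at least two, then $D(L)=\{s\}$, and Step 1 gives cycles $u,v$ with $uv=0$. Then (4) yields
$$(\partial_su)^{-1}u+v(\partial_sv)^{-1}=\alpha_s1_L.\tag{5}$$
So $\alpha_s1_L\in\mathfrak r^2$. By (1) and (3), there is no loop at $L$, and $E_L$ is generated by its cycles.

*Step 3. The zigzag case.* Let $L$ be the trivalent vertex, with cycles $u,v,w$. Products of distinct cycles vanish. Comparing the equations (5), we see that the three cycles are unit multiples of one another. Hence their squares vanish too, $\dim E_L=2$, and $P_L=\theta_sL$.

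If a neighbour $L'$ has descent $t$, then $\theta_tL'$ is a summand of the projective $\theta_t\theta_sL$. By induction along the tree, every indecomposable projective has this form. Rescaling the arrows gives $A\cong Z(\Gamma)$.

*Step 4. Leaves other than $L_\pm$.* In the remaining cases $c$ contains $w_Kw_0$ for a maximal proper subset $K$. Within the component, $K$ has type $A_{n-1}$, $B_{n-1}$ or $D_{n-1}$, or type $A_2$ for the fork cell of $B_3$. By Proposition 4, the filtrations in Step 1 are infinite. So $A_{YL}$ is infinite-dimensional whenever $Y$ is a neighbour of $L\ne L_\pm$.

Let $L\ne L_\pm$ be a leaf, with arrows $a\in A_{LY}$ and $b\in A_{YL}$. Put $u=ab$, and let $s\in D(L)$. By (1), (3) and Step 1,
$$\alpha_s1_Y=f(ba)+g,\qquad ag=gb=0,$$
where $f$ is a power series over $R$ without constant term. The element $y_s=\alpha_s1_L-f(ab)$ is congruent to $\alpha_s1_L$ modulo $\mathfrak r^2$, and $y_sa=by_s=0$.

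If $D(L)=\{s,t\}$, apply (4) for $t$ to $y_su=0$. This gives $y_s\equiv\alpha_t\partial_t(y_s)$ modulo $\mathfrak r^2$. So one loop at $L$ suffices in every case, and it kills both arrows.

The algebra $E_L/(u)$ is infinite-dimensional. Indeed, in a quotient of $P_L$ with $j$ layers $\theta_sL$, the $L$-component has dimension $2j$, while $u$ factors through the $Y$-component, of dimension $j$. Thus the loop is not nilpotent.

If $\Gamma$ is a line, we have now shown that $A$ is a quotient of $\Lambda_r$.

*Step 5. The leaves $L_\pm$.* Let $Y$ be their neighbour. Its cycles are $u_\pm=b_\pm a_\pm$ and $v$, with $u_\pm v=vu_\pm=0$. By (5), after multiplying $b_\pm$ on the left by units we have $u_+=u_-=:u$. Since $A_{L_+Y}$ is spanned by the $a_+u^i$, it is finite-dimensional if $u$ is nilpotent; so is $A_{YL_+}$. Step 4 excludes this. Hence $u_+u_-\ne0$ and $A_{L_+L_-}\ne0$.

Let $s=s_n$. By Step 2, $\alpha_s1_Y=f(u)+g(v)$ for power series $f,g$ without constant term. The element $y=\alpha_s1_{L_+}-f(a_+b_+)$ satisfies $ya_+=0$. So it kills the nonzero module
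$$A_{L_+L_-}=A^{\{s\}}_{L_+L_-}\oplus A^{\{s\}}_{L_+L_-}\alpha_s,$$
and therefore $\partial_sy$ is not a unit. Applying (4) to $y\,a_+b_+=0$ gives $y\equiv\alpha_s\partial_sy\equiv0$ modulo $\mathfrak r^2$. There is thus no loop at $L_+$, nor, by symmetry, at $L_-$. So $A$ is a quotient of $\Lambda_n'$.

*Step 6. There are no further relations.* A nonzero closed ideal of $\Lambda_r$ or $\Lambda_n'$ contains a power of a loop or of a cycle. By Step 4, no loop is nilpotent in $A$. Nor is any cycle, since the spaces $A_{YL}$ are infinite-dimensional. ∎

**Theorem 10.** *A regular block with cell $c$ is non-wild if and only if either $k=0$ and $c$ is small, or $k=1$ and $c$ is trivial. In the latter case $A\cong\mathbb C[[x]]$. For $k=0$ the algebra is as follows.*

| Cell | Algebra |
|---|---|
| trivial | $\mathbb C$ |
| subregular in $A_1$ | $\mathbb C[[x]]$ |
| subregular in $A_n$, $n\ge2$ | $\Lambda_n$ |
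| subregular in $B_n$, $n\ge3$ | $\Lambda_{2n-1}$ or $\Lambda'_n$, according to the number of simples |
| subregular in $D_n$ ($n\ge4$), $E_n$, $F_4$ | $Z(D_n)$, $Z(E_n)$, $Z(E_6)$ |
| fork in $D_n$, $B_3$ | $\Lambda_{n-1}$, $\Lambda_3$ |

*Proof.* By Lemma 6, only (i)–(iii) need be considered.

In case (i), (1) and (3) show that $A$ is a quotient of $R/(\alpha_t:t\notin D)$. Lemma 3, with $K=S\setminus D$, shows that it equals this ring. It is a power series ring in $k+|D|$ variables, and is wild exactly when $k+|D|\ge2$.

For the subregular cell of $B_2$ or $G_2$, each left cell contains an element $sw_0$ of the component. Lemma 3 gives a loop at every vertex, and $\Gamma$ has at least two edges. So the block is wild by (W1).

Let $k\ge1$ in case (ii) or (iii). Lemma 3, with $K=S$, again gives a loop at every vertex. The block is therefore wild unless $\Gamma$ is a single edge. That leaves the subregular cell of $A_2$ and the fork cell of $A_3$, where Proposition 4 applies with $\delta=k+1\geq2$.

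The remaining cases are covered by Lemma 8 and Proposition 9. ∎

### 4.2. Singular blocks

By (T2), each singular block comes from a single regular block.

**Proposition 11.** *A singular block coming from a non-wild regular block has algebra $\mathbb C$ if the regular algebra is a zigzag algebra. Otherwise its algebra is $\mathbb C[[x]]$, except that the pair $L_\pm$ in $\Lambda'_n$ gives $\Xi$.*

*Proof.* The trivial cell has no descents, so it gives no singular block. By Step 1 above and (T2), a singular block has one simple object, apart from the pair $L_\pm$. In the zigzag case $\dim E_L=2$, so $E_L^s=\mathbb C$. In type $A_1$, $E_L^s=\mathbb C[[\alpha_s^2]]$.

In the other cases let $L\neq L_\pm$, and let $u$ be the cycle at $L$ through a neighbour $Y$. By adjunction, $A_{YL}$ is free of rank one over $E^s_L$. As an $E_L$-module it is the quotient ring $\mathbb C[[u]]$. Hence $E_L^s\cong\mathbb C[[u]]$. If $I=D(L)$ has two elements, then $A^I_{LL}$ is the fixed ring of an involution of $\mathbb C[[u]]$, and is again a power series ring.

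Finally, $E_{L_\pm}=\mathbb C[[a_\pm b_\pm]]$ is free of rank two over $E^s_{L_\pm}$. So $E^s_{L_\pm}$ is a power series ring on an element of valuation two. The modules $A_{L_\pm L_\mp}$ are free of rank one over $E_{L_\pm}$, and generators can be chosen in $A^{\{s\}}$. The products of these two generators have valuation two. This gives $\Xi$. ∎

### 4.3. All blocks for $\mathfrak{sl}_N$

**Theorem 12.** *Let $\mathfrak g=\mathfrak{sl}_N$ and $e\ne0$, and consider a block of $\mathcal H^\mu$.*

(a) *If $e^2\ne0$, the block is wild.*

(b) *If $e^2=0$ and $\mu$ is not integral, its algebra is $\mathbb C[[x]]$.*

(c) *Let $e^2=0$, let $r$ be the rank of $e$, and let $\mu$ be integral. Then the stabilizer of $\mu$ is $(\mathbb Z/2)^d$ with $d\le r$. Put $m=N-2d$. The algebra is*

- *$\mathbb C[[x]]$ if $d=r$ or $m=2$;*
- *$\Lambda_{m-1}$ if $d=r-1$ and $m\ge3$;*
- *$\Lambda_2$ if $d=r-2$ and $m=4$.*

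*In all other cases the block is wild. Thus a block is equivalent to a cuspidal block of some $\mathfrak{sl}_{n+1}$ if and only if it is not wild.*

*Proof.* In type $A$, every cell contains some $w_Kw_0$, and $\mathbb O$ is the Richardson orbit of the Levi subalgebra with Weyl group $W_K$. So $\delta+1$ is the size of the largest Jordan block of $e$. Proposition 4 gives (a). In (b) we get $k=1$ and $K=S$. So $c$ is trivial, $\mu$ is regular, and Theorem 10 applies.

(c) The centralizer of $e$ in $PGL_N$ is connected. By (P1), the simple objects of $\mathcal H^\lambda$ correspond to the standard tableaux of shape $(N-r,r)$, with their usual descents. A descent set has at most $r$ elements, and no two are adjacent. This gives the claim about the stabilizer $W_I$. By Theorem 10 we may assume that $d\ge1$.

*Moving the walls.* Let $s,t$ be adjacent and orthogonal to $I_0$. Translate from $I_0\cup\{s\}$ to $I_0$, and then to $I_0\cup\{t\}$. Composing this functor with its adjoint gives the identity plus a functor factoring through the wall $I_0\cup\{s,t\}$. The category on that wall is zero, so the translation is an equivalence. We may therefore take $I=\{s_1,s_3,\dots,s_{2d-1}\}$.

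The simple objects are now the tableaux of shape $(m-r+d,\,r-d)$. Let $t_i=s_{2d+i}$, $1\le i<m$. Wall-crossing at $t_i$ commutes with translation to $I$. Hence Lemmas 2 and 5 and formula (1) hold in $\mathcal H^\mu$ for the $t_i$, with the same proofs. If $r-d\ge2$ and $m\ge5$, then every block contains an object with descents $t_1,t_3$, by Lemma 1. Lemma 5, applied to the node $t_4$, shows that the block is wild.

*The case $d=r$.* There is one simple object. The simple bimodules with both central characters $\mu$ are indexed by the $y$ having $I$ in both descent sets. In $c$ only $y=w_I$ qualifies. That bimodule is the top of the projective bimodule $U_\mu$, whose endomorphism ring is $\mathbb C$, so it occurs once in $U_\mu$. By Lemma 1, $A^I$ is a quotient of $R^I$.

Let $x_1,\dots,x_N$ be the coordinates, with sum zero, and put $q_i(X)=(X-x_{2i-1})(X-x_{2i})$. Apply (T3) to walls on which the category is zero. If $m>0$, this gives
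$$x_{2r+1}=\dots=x_N=:a,\qquad q_r(a)=0.$$
For $i<r$ it also gives $q_i(x_{2i+1})=0$ in $A^{I\setminus\{s_{2i+1}\}}$. By (T2), the corner of this algebra at our simple object has basis $1,x_{2i+1}$ over $A^I$. Hence $q_i=q_{i+1}$ over $A^I$.

So $A^I$ is generated by one element, and it is infinite-dimensional by Proposition 4. If $m=0$, then $x_1+x_2=0$ and $A^I=\mathbb C[[x_1x_2]]$. If $m>0$, then
$$A^I=\mathbb C[[a]],\qquad q_i=(X-a)(X-b),\qquad (N-r)a+rb=0.\tag{6}$$

If $d=r-1$ and $m=2$, then (T2) and the case $m=0$ give $A^I=\mathbb C[[x_N]]$.

*The remaining cases.* Distinct simple objects have distinct descent sets among the $t_i$. By Lemma 2 they form a line, with $m-1$ vertices if $d=r-1$, and two vertices if $d=r-2$. The proof of Proposition 9 then applies unchanged, with $R$ replaced by $\mathbb C[[\alpha_{t_1},\dots,\alpha_{t_{m-1}}]]$, once (3) is known. It suffices to show that these coroots generate each $E_L$.

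Let $t\in D(L)$ be one of the $t_i$. By (T2), $E_L$ is generated by $\alpha_t$ and $A^{I\cup\{t\}}$. The equivalence moving $t$ to $t_1$ commutes with the invariants of the reflections involved.

Suppose that $d=r-1$ and $m\ge3$. By (6), $A^{I\cup\{t\}}=\mathbb C[[a]]$, and in it
$$\prod_{i>2d}(X-x_i)=(X-a)^{m-1}(X-b).$$
Choose an index $i>2d$ fixed by $t$. Then $x_i\in\{a,b\}$. So $x_i-\frac1m\sum_{j>2d}x_j$ is a nonzero multiple of $a-b$, and hence of $a$. It is also a linear combination of the coroots $\alpha_{t_j}$.

Suppose that $d=r-2$ and $m=4$. We may take $t\in\{t_1,t_2\}$. By the case $m=2$, $A^{I\cup\{t\}}=\mathbb C[[x_N]]$, and the last four coordinates have sum zero in it. So $x_N$ is a linear combination of the coroots $\alpha_{t_j}$. ∎

## 5. The representation type of $\mathcal H$

### 5.1. Reduction to truncated induction

Let $\sigma_{\mathbb O}$ be the Springer representation of $\mathbb O$, normalized so that $\sigma_0$ is the sign. A *datum* for $\mathbb O$ is a pair $(\Psi,\sigma)$ with the following properties:

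- $\Psi$ is generated by a proper subset of the extended diagram of the dual root system;
- $\sigma$ is a special representation of $W(\Psi)$;
- the truncated induction $j_{W(\Psi)}^W\sigma$ is $\sigma_{\mathbb O}$.

Up to conjugacy, these $\Psi$ are exactly the systems of integral coroots of regular weights. Attach to a cell $c$ the special representation $\sigma_c$ of $cw_0$. The primitive ideals of $c$ have variety $\overline{\mathbb O}$ exactly when $\sigma_c$ gives a datum for $\mathbb O$ [BV, Jo]. By (P1), the data therefore describe precisely the cells of the regular blocks of $\mathcal H$. Every orbit has a datum. We call a datum *small* if its cell is small.

Truncated induction is transitive. From a parabolic subgroup, it preserves special representations and corresponds to induction of orbits [LS]. The tables of induced orbits [CM, GE] show that a small $\sigma_c$ is induced from a special representation of a proper parabolic subgroup only in the following way. The inducing representation is the sign, and one node is deleted, namely:

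- an end node of $A_n$;
- the node $1$ of $B_n$ ($n\geq3$) or of $D_n$, where any leaf is allowed for $D_4$ and the node $1$ of $D_3$ is the middle node;
- the node $3$ of $B_3$.

Call these nodes *admissible*. The cells obtained are those with infinite-dimensional algebra in Theorem 10.

**Lemma 13.** *The category $\mathcal H$ is non-wild if and only if all its data of full rank are small. In that case its type is the worst type that Theorem 10 assigns to these data.*

*Proof.* Necessity follows from Theorem 10. A datum of lower rank induces to one of full rank. If the latter is small, then it is tame, and the former has corank one and trivial cell. So all regular blocks are non-wild. Proposition 11 covers the singular blocks. ∎

### 5.2. The classification

**Theorem 14.** *Let $\mathfrak g$ be simple. The category of finite-dimensional $W(e)$-modules is semisimple for $e=0$. For $e\ne0$ its type is given by the table below, where $p\ge1$, and it is wild for every orbit not listed. In the non-wild cases, each block has algebra $\mathbb C$, $\mathbb C[[x]]$, $\Xi$, $Z(D_n)$, $Z(E_n)$, $\Lambda_r$ or $\Lambda'_n$, as described in Theorem 10 and Proposition 11.*

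| $\mathfrak g$ | Semisimple | Finite type, not semisimple | Tame |
|---|---|---|---|
| $A_n$ | | | $(2,1^*)$, $(2^2)$ |
| $B_n$, $n\ge3$ | $(2^{2p},1^*)$ | | $(3,1^*)$, $(3^2,2^{2p},1^*)$, $(3,2^2)$ |
| $C_n$, $n\ge2$ | $(2,1^*)$ | $(2^3,1^{2p})$, $(3^2,2,1^{2p})$ | $(2^2,1^{2p})$, $(4,1^{2p})$, $(2^3)$ |
| $D_n$, $n\ge4$ | $(3,2^{2p},1^*)$ | $(2^2,1^*)$, $(3^3,2^{2p},1^*)$ | $(3,1^*)$, $(5,2^{2p},1^*)$, $(2^4)$ |
| $G_2$ | $A_1$, $\tilde A_1$ | | |
| $F_4$ | $A_1$, $A_2+\tilde A_1$, $\tilde A_2+A_1$ | $\tilde A_1$ | |
| $E_6$ | $3A_1$, $2A_2+A_1$ | $A_1$ | |
| $E_7$ | $(3A_1)'$, $4A_1$, $2A_2+A_1$ | $A_1$ | |
| $E_8$ | $3A_1$, $4A_1$, $2A_2+A_1$, $2A_2+2A_1$, $2A_3$, $A_4+A_3$, $A_5+A_1$ | $A_1$, $A_2+3A_1$, $D_5(a_1)+A_2$ | |

*Proof.* Type $A$ follows from Theorem 12. In the other types we apply Lemma 13.

**Classical types.** We recall the combinatorics from [Ca, Lu2, AHS]. Write a bipartition $(\xi;\eta)$ by its column lengths, as $[a_1,a_2,\dots;b_1,b_2,\dots]$, ignoring zero columns. With the columns in decreasing order, it is
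$$B\text{-special if } b_i+1\ge a_i\ge b_{i+1},\qquad D\text{-special if } a_i\ge b_i\ge a_{i+1}-1,$$
for all $i$. Truncated induction takes the union of the columns.

A datum of full rank is thus a splitting of the columns of $\sigma_{\mathbb O}$ into two parts, one of which may be empty. In type $B$ both parts are $B$-special, and in type $D$ both are $D$-special. In type $C$ there is one of each kind. A $D$-special part must not have size one.

To find the Jordan type, form the sequence
$$(2\xi_1+\varepsilon,\ 2\eta_1-\varepsilon,\ 2\xi_2+\varepsilon,\ \dots),$$
with $\varepsilon=1,0,-1$ in types $B,C,D$. Then replace each increasing pair of consecutive terms by two copies of their mean.

The small representations are the following.

| | Trivial cell | Subregular cell | Fork cell |
|---|---|---|---|
| $B$-special | $[0;q]$ | $[1;q]$, $q\ne1$ | $[2;1]$ |
| $D$-special | $[p;0]$ | $[p;1]$, $p\ge1$ | $[p,1;0]$, $p\ge2$; $[2;2]$ |

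In a small splitting, one part has trivial cell. So if $\mathcal H$ is not wild, then $\sigma_{\mathbb O}$ is one of the bipartitions below. We check all splittings of each.

*Type $B$.*

- $[0;q,p]$ with $q\ge p$. The two columns must be separated, so the category is semisimple. The orbit is $(2^{2p},1^*)$.
- $[1;q,p]$ with $q\ge p$. For $p=1$ it is itself $B$-special and not small. Otherwise the splittings are $[1;q]+[0;p]$ and $[1;p]+[0;q]$, and both are tame. The orbit is $(3,1^*)$ for $p=0$, and $(3^2,2^{2p-2},1^*)$ for $p\ge2$.
- $[2;q,1]$ is $B$-special. It is small only for $q=0$, and then has no other splitting. The orbit is $(3,2^2)$.

*Type $C$.*

- $[p;q]$ is $B$-special if $p\le q+1$, and $D$-special if $p\ge q$. The only other splitting is $[p;0]+[0;q]$, with trivial cell. All splittings are small exactly for $[0;q]$, $[p;0]$, $[1;q]$ with $q\ge2$, and $[p;1]$ with $p\ge2$. The orbits are $0$, $(2,1^*)$, $(2^2,1^{2q-2})$ and $(2^3,1^{2p-4})$. The last is tame for $p=2$, and of finite type for $p\ge3$.
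- $[p,1;q]$ with $p\ge1$ is $B$-special or $D$-special. It is small only for $q=0$ and $p\ge2$. Then the other splitting $[p;0]+[1;0]$ is small too. The orbit is $(4,1^{2p-2})$.
- $[p;q,1]$ with $p,q\ge1$ is $B$-special and not small if $p\le q+1$. Otherwise it has the splitting $[p;q]+[0;1]$. This is small only for $q=1$, and is then the only splitting. The orbit is $(3^2,2,1^{2p-4})$, with $p\ge3$.
- $[p,2;1]$ with $p\ge2$ is $D$-special, and $[2;q,2]$ with $q\ge1$ is $B$-special. Neither is small.

*Type $D$,* with $q\ge p$.

- $[q,p;0]$. For $p=0,1$ we get $0$ and $(3,1^*)$, with no proper splitting of full rank. For $p\ge2$ the columns must be separated, and we get the semisimple case $(3,2^{2p-2},1^*)$.
- $[q,p,1;0]$. For $p=1$ it is $D$-special and not small. For $p\ge2$ the columns $p,q$ must be separated, so each splitting is a fork datum. The orbit is $(5,2^{2p-2},1^*)$.
- $[q,p;1]$. For $p=0$ it is the minimal orbit, with no proper splitting. For $p=1,2$ it is $D$-special and not small. For $p\ge3$ the columns $p,q$ must be separated, so each splitting is subregular in $D_{p+1}$ or $D_{q+1}$. The orbit is $(3^3,2^{2p-4},1^*)$.
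- $[q,2;2]$ is $D$-special. It is small only for $q=0$, and then has no other splitting. The orbits are the two of type $(2^4)$.

**Exceptional types.** We use the tables of special, rigid and induced orbits in [CM, GE]. A special orbit has a datum with $\Psi$ the whole dual root system. So it is wild unless it is zero, or the minimal special orbit of $F_4$ or $E_n$. These exceptions are rigid.

*Non-rigid orbits are wild.* Such an orbit has a datum of lower rank. Suppose that $\mathcal H$ is not wild. By Theorem 10, this datum is the sign representation of a subsystem $\Psi$ obtained by deleting two nodes $i,j$ of the extended diagram. By Lemma 13, $j$ is admissible in the diagram without $i$, and $i$ is admissible in the diagram without $j$.

In $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$, inspection shows that every node admissible after deleting $i$ has a strictly smaller coefficient in the minimal imaginary root than $i$. So no such pair exists.

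If $\Psi$ is parabolic, then $\mathbb O$ is Richardson, hence special and wild. This settles $G_2$. In $F_4$ it leaves the subsystems $A_3\subset B_4$, $A_1B_2\subset B_4$ and $3A_1\subset A_1C_3$. None of these arises by deleting an admissible node.

*Rigid orbits.* All data of a rigid orbit have full rank, and $\sigma$ is not induced from a special representation of a proper parabolic subgroup. In the factors that occur, such $\sigma$ belong to the following orbits:

- $0$ in $A_n$, $C_3$ and $B_4$;
- $(2^{2j},1^{2n-4j})$ with $2n-4j\ge4$ in $D_n$, $n\le8$;
- $0$ and $A_1$ in $E_6$;
- $0$, $A_1$, $2A_1$ and $A_2+2A_1$ in $E_7$.

Truncated induction preserves $b$, the dimension of the Springer fibre. The next table lists $b$ for all these data with $\Psi$ proper, and for all non-special rigid orbits. An unmarked datum has trivial cell. A dagger marks a subregular cell of type $D$ or $E$, and a star marks a cell that is not small.

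| $\mathfrak g$ | Data | Non-special rigid orbits |
|---|---|---|
| $G_2$ | $A_2$: 3; $2A_1$: 2 | $A_1$: 3; $\tilde A_1$: 2 |
| $F_4$ | $B_4$: 16; $C_3A_1$: 10; $A_3A_1$: 7; $2A_2$: 6 | $A_1$: 16; $A_2+\tilde A_1$: 7; $\tilde A_2+A_1$: 6 |
| $E_6$ | $A_5A_1$: 16; $3A_2$: 9 | $3A_1$: 16; $2A_2+A_1$: 9 |
| $E_7$ | $D_6A_1$: $31,22^\dagger,17^*$; $A_7$: 28; $A_5A_2$: 18; $2A_3A_1$: 13 | $(3A_1)'$: 31; $4A_1$: 28; $2A_2+A_1$: 18; $(A_3+A_1)'$: 17 |
| $E_8$ | $E_7A_1$: $64,47^\dagger,38^*,23^*$; $D_8$: $56,43^\dagger,34^*,29^*$; $E_6A_2$: $39,28^\dagger$; $A_8$: 36; $A_7A_1$: 29; $D_5A_3$: $26,19^\dagger$; $2A_4$: 20; $A_5A_2A_1$: 19 | $3A_1$: 64; $4A_1$: 56; $A_2+3A_1$: 43; $2A_2+A_1$: 39; $A_3+A_1$: 38; $2A_2+2A_1$: 36; $A_3+2A_1$: 34; $A_3+A_2+A_1$: 29; $2A_3$: 26; $A_4+A_3$: 20; $A_5+A_1$: 19; $D_5(a_1)+A_2$: 19 |

The minimal special orbits of $F_4,E_6,E_7,E_8$ have $b=13,25,46,91$. These values are absent from the corresponding rows. So each of these orbits has only its integral datum, and is of finite type.

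For the non-special rigid orbits, $b$ determines a unique datum, with two exceptions in $E_8$. The orbit $A_3+A_2+A_1$ is the only orbit with $b=29$. It therefore has the starred datum, and is wild. For $b=19$ there are two orbits and two data, so each orbit has exactly one. The datum $A_5A_2A_1$ belongs to $A_5+A_1$, since this orbit has a primitive ideal with that integral root system [Pr3]. Lemma 13 now gives the stated table. ∎
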